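\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathbb V}
\newcommand{\Pro}{\mathbb P}
\newcommand{\D}{\Delta}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\bsm}{\boldsymbol m}
\newcommand{\Sev}{\mathrm{Sev}}
\newcommand{\Tr}{\mathrm{Trop}}
\newcommand{\ini}{\mathrm{in}}
\DeclareMathOperator{\Val}{Val}

\begin{document}
\title{Tropical Severi Varieties: Limit Cycles and Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
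We compute the limit cycle of a Severi variety under the degeneration given by an arbitrary regular subdivision of its polygon. This extends Yang's description of tropical Severi varieties from maximal rank to every rank, and it determines exactly which tropical curves occur. We then show that the weight formula asserted for subdivisions with non-primitive parallelograms is false, and we prove the identity which replaces it. The failure is universal: up to a torus factor, every complete intersection in a torus over $\Q$ is an initial scheme of a Severi variety of plane curves at a point of maximal rank. As an application, membership in tropical Severi varieties is NP-hard and their weights are \#P-hard.
\end{abstract}
\maketitle

\section{Introduction}

The tropicalization of a subvariety of a torus is a weighted fan which records its initial degenerations. Let $\Sev=\Sev(\D,\delta)$ be the Severi variety of $\delta$-nodal curves with Newton polygon $\D$, and let $r=|\D\cap\Z^2|-1-\delta$ be its dimension. Mikhalkin's correspondence theorem \cite{Mi} suggests that $\Tr(\Sev)$ should be expressible through subdivisions of $\D$. This is so for $\delta=1$ \cite{GKZ,DFS}. For $\delta=2$, Katz \cite{Ka} found that $\Tr(\Sev)$ need not be a subfan of the secondary fan. That case was then treated by Esterov \cite{Es} and, in one variable, by Dickenstein, Herrero and Tabera \cite{DHT}.

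For arbitrary $\delta$ the known description is due to Yang \cite{Y1,Y2}. A function $\w$ on $\D\cap\Z^2$ has a concave hull $cc(\w)$, which defines a subdivision $\D_\w$. The \emph{rank} of $\w$ is the dimension of the space of tropical curves dual to $\D_\w$. Building on work of Shustin \cite{Sh}, Yang proved that points of $\Tr(\Sev)$ have rank at most $r$ \cite[Theorem 1.1]{Y1}. If the rank is $r$ and $\D_\w$ has no non-primitive parallelogram, then $\w$ is concave, the initial scheme $\ini_\w\Sev$ is supported on an explicit variety $\V$, and the weight is
\begin{equation}\label{eq:yang}
\bsm(\w)=l(\V)\cdot\widetilde{\prod}\,\mathrm{length}(\mathrm{Edges}(\D_\w))
\end{equation}
\cite[Theorem 1.2]{Y1}. Here $l(\V)$ counts the components of $\V$, and the product is taken after identifying opposite sides of parallelograms. Finally, \cite[Theorem 1.3]{Y1} asserts \eqref{eq:yang} at every regular point of rank $r$.

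We first remove all the conditions on $\w$. To each regular subdivision $S$ we attach a parameter space $\V_S$. Each component $W$ of its closure carries a product $\mu(W)$ of contact orders (Definition \ref{def:adm}). Let $\pi_\w$ be the projection which sets to zero the coefficients at the \emph{hidden} points, those where $\w<cc(\w)$.

\begin{thm}[Theorems \ref{thm:limit} and \ref{thm:push}]\label{A}
Let $\nu$ be a rational concave function of any rank, and let $S=\D_\nu$. Then
\[
[\ini_\nu\Sev]=\sum_W\mu(W)\,[W\cap\T_\D],\qquad
\sum_{cc(\w)=\nu}(\pi_\w)_*[\ini_\w\Sev]=\sum_W\mu(W)\,[W],
\]
where $\T_\D$ is the torus of coefficients.
\end{thm}

The rank bound now becomes a necessary and sufficient condition.

\begin{thm}[Theorem \ref{thm:support}]
A concave function $\nu$ is the concave hull of a point of $\Tr(\Sev)$ if and only if $\D_\nu$ is refined by a regular simple nodal subdivision of rank $r$.
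\end{thm}

At maximal rank we obtain the correct form of \eqref{eq:yang}.

\begin{thm}[Theorem \ref{thm:weights}]
Let $S$ be a regular simple nodal subdivision of rank $r$, and let $\nu$ be generic among the concave functions which induce it. Then
\[
\sum_{\w\in\Tr(\Sev),\ cc(\w)=\nu}\bsm(\w)\,i(\w)=l(\V)\cdot\widetilde{\prod}\,\mathrm{length}(\mathrm{Edges}(S)),
\]
where $i(\w)$ is the lattice index of the projection which forgets the hidden points.
\end{thm}

The index cannot be omitted. In Example \ref{eg:12} the weight is $1$, while \eqref{eq:yang} gives $12$. Thus \cite[Theorem 1.3]{Y1} does not hold as stated. At non-generic $\nu$ much more can happen.

\begin{thm}[Theorem \ref{thm:univ}]\label{D}
Let $Y\subset(\C^*)^k$ be a subscheme of codimension $m$ defined by $m$ Laurent polynomials over $\Q$. There are a Severi variety of curves in $\Pro^2$ and an integral point $\w$ of maximal rank such that
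\[
\ini_\w\Sev\cong Y\times(\C^*)^N
\]
for some $N$, while the right side of \eqref{eq:yang} equals $1$. If $Y$ is finite, then $\w$ is regular and its weight is the length of $Y$.
\end{thm}

We do not give a formula for the values of $\w$ at the hidden points. Unless P${}={}$NP, no efficient description of them exists: membership in $\Tr(\Sev)$ is NP-hard and the weights are \#P-hard, already at maximal rank (Theorem \ref{thm:hard}).

The proof of Theorem \ref{A} uses several known ideas. The dimension bound by normal sheaves, and the product of contact orders as a multiplicity, are modelled on Caporaso and Harris \cite{CH}. See \cite{Sh,NS,Ty} for trivalent tropical curves and \cite{ACGS} for a decomposition of virtual classes. Plumbing and differentials were used to lift tropical curves in \cite{La}, and the push-forward identity is of the kind found by Sturmfels and Tevelev \cite{ST}. Theorem \ref{D} follows the tradition of Mn\"ev's universality theorem \cite{Mn,Va,KP}, which encodes equations one operation at a time.

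\section{Preliminaries}

\subsection{Initial schemes}
As in \cite{Y1}, $\K$ is the field of Puiseux series converging for large $t$, and $\Val$ is the highest exponent. We write $O(t^\gamma)$ for an element with $\Val\le\gamma$. Weight vectors are rational.

We use the following facts about a subvariety $X$ of a complex torus \cite[Chapters 2, 3]{MS}.
\begin{itemize}
\item The scheme $\ini_\w X$ is the flat limit of $t^{-\w}X$. Its points are the leading coefficients of the points of $X(\K)$ with valuation $\w$.
\item There are finitely many initial schemes, and $\ini_{\w+\eps\lambda}X=\ini_\lambda\ini_\w X$ for small $\eps>0$.
\item A point $\w\in\Tr(X)$ is \emph{regular} if $\Tr(X)$ is a linear space near $\w$. This holds exactly when $\ini_\w X$ is supported on finitely many translates of one subtorus. Their number, with multiplicities, is the weight $\bsm(\w)$. It is locally constant on regular points.
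\end{itemize}
We compute multiplicities by conservation of number, in the following form.

\begin{lem}\label{lem:count}
Let $X\subset\mathbb A^N_\K$ be reduced of pure dimension $r$, with flat limit $X_0$. Let $F$ be a smooth point of $(X_0)_{\rm red}$, on a component of multiplicity $m$. Let $p$ be an $r$-tuple of coordinates which are local coordinates on $(X_0)_{\rm red}$ at $F$. If $\xi\in\K^r$ reduces to $p(F)$, then exactly $m$ points of $X\cap p^{-1}(\xi)$, counted with multiplicity, reduce to $F$. For $\xi$ outside a hypersurface they are distinct and lie in any prescribed dense open subset of $X$.
\end{lem}

Indeed, near $F$ the map $(p,t^{-1})$ is finite of degree $m$ on the total space of the degeneration.

\subsection{Severi varieties and subdivisions}\label{sec:known}
Let $n=|\partial\D\cap\Z^2|$ and $g=|\mathrm{Int}(\D)\cap\Z^2|-\delta$, so that $r=n+g-1$. A \emph{nodal curve} will be a curve with Newton polygon $\D$, transverse to the toric boundary, whose singularities are $\delta$ nodes. The variety $\Sev\subset\Pro_\D$ is the closure of the set of nodal curves.

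It has pure dimension $r$, and it contains every reduced curve with polygon $\D$ which is transverse to the boundary and has geometric genus $g$. (The closure of the latter set also has pure dimension $r$, and the two degrees agree by \cite{Mi,Sh}.) The genus of a disconnected curve means $1-\chi(\mc O)$. In statements about $\Tr(\Sev)$ we assume, as \cite{Y1} does, that $\Sev\cap\T_\D$ is dense in $\Sev$. This holds for plane curves.

Let $\nu$ be concave, let $S=\D_\nu$, and let $\tau_\nu$ be the dual tropical curve. A \emph{face} $\sigma$ of $S$ is two-dimensional, and $P_\sigma$ is the dual vertex of $\tau_\nu$. Let $U_S\subset\Pro_\D$ be the open set where the coefficients at the vertices of $S$ are nonzero. Put
\[
Z_\nu=U_S\cap\lim_{t\to\infty}t^{-\nu}\Sev .
\]
This scheme is empty or of pure dimension $r$, and $Z_\nu\cap\T_\D=\ini_\nu\Sev$. Its points are the \emph{reductions} $\lim t^{-\nu}f$ of the $f\in\Sev(\K)$ with $cc(\Val f)=\nu$.

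A subdivision is \emph{simple} if all boundary lattice points are vertices, and \emph{nodal} if its faces are triangles and parallelograms. The rank of a regular nodal subdivision is $|\mathrm{Vertices}|-1-|\mathrm{Parallelograms}|$. A lattice point of a parallelogram is \emph{special} if it cannot be reached from a vertex by primitive steps parallel to the sides. A parallelogram with special points is \emph{non-primitive}.

\begin{thm}[{\cite[\S3]{Sh}, \cite[\S\S2--4]{Y1}}]\label{thm:known}
If $Z_\nu\ne\emptyset$, then $S$ has rank at most $r$, and in case of equality it is simple and nodal. Conversely, let $S$ be simple and nodal of rank $r$. Then the support of $Z_\nu$ is the set $\V$ of those $F\in U_S$ which define on each triangle a rational curve with three branches at the boundary, and which are on each parallelogram a monomial times a product of powers of two primitive binomials. This set is a translate of an $r$-dimensional subgroup of the torus of coefficients at the non-special points.
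\end{thm}

\subsection{Stable reduction}\label{sec:stable}
Let $f\in\Sev(\K)$ be a nodal curve with reduction $F\in U_S$. Let $C$ be its normalization, $D\subset C$ the $n$ boundary points, and $\phi$ the map from $C\setminus D$ to the torus. The following facts are standard \cite{Ty,BPR}.

The stable model of $(C,D)$ has a metric dual graph $\Gamma$ with $n$ legs. A two-pointed rational component of $C$ contributes a line to $\Gamma$. The valuation of $\phi$ is a balanced map $h:\Gamma\to\tau_\nu$, affine on edges. We insert a bivalent vertex wherever a non-contracted edge, leg or line passes through a vertex of $\tau_\nu$. This gives a semistable curve $C_0=\bigcup C_v$ of arithmetic genus $g$. From now on legs are counted among the edges.

The reduction $\phi_v$ of $t^{-h(v)}\phi$ maps $C_v$, minus its nodes and marked points, to $(\C^*)^2$. If $n_e\in\Z^2$ is its vector of orders of vanishing at the point given by an edge $e$, then $h$ leaves $v$ along $e$ with slope $-n_e$. Specialization commutes with push-forward, so the truncation $F_\sigma$ to a face has divisor
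\begin{equation}\label{eq:cycle}
\mathrm{div}(F_\sigma)=\sum_{h(v)=P_\sigma}(\phi_v)_*[C_v].
\end{equation}
A non-contracted edge $e$ maps into one edge of $\tau_\nu$. If $u$ is the primitive direction of the dual edge of $S$, then the monomial $x^u$ has a constant leading coefficient along $e$. This number is a root of the truncation of $F$ to the dual edge.

\section{Parameter spaces of limit curves}

\subsection{The spaces $\V_S$}
Let $F\in U_S$. On an edge of $S$ with primitive direction $u$, $F$ is a monomial times a polynomial in $x^u$. A root $\zeta$ of this polynomial, together with the edge, is a \emph{contact point}. Its \emph{weight} is the multiplicity of the root. It is a boundary point of the toric surface of each adjacent face.

An irreducible component of a curve $\{F_\sigma=0\}$ is a \emph{cylinder} if it has the form $x^u=\zeta$. Otherwise it is \emph{essential}, and it has at least three branches at the boundary. Consider the following conditions.
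\begin{enumerate}
\item[(A1)] Every essential component has multiplicity one.
\item[(A2)] For each face $\sigma$, the reduced curve $\{F_\sigma=0\}$ has just one branch at each of its contact points.
\item[(A3)] The contact points on $\partial\D$ have weight one.
\end{enumerate}
Under these conditions each cylinder joins two contact points of equal weight. So the contact points fall into \emph{chains}, each with a weight; a chain may be a single point. Each end of a chain lies on an essential component or on $\partial\D$.

Take the normalizations of the essential components. Glue two points for each chain with both ends on them, and mark a point for each chain with one end on them. Add a two-pointed $\Pro^1$ for each remaining chain. Call the resulting curve $C(F)$.

\begin{defn}\label{def:adm}
The space $\V_S$ consists of the $F\in U_S$ which satisfy (A1)--(A3) and for which $C(F)$ has arithmetic genus $g$. Let $\mu(F)$ be the product of the weights of the chains. For a component $W$ of the closure of $\V_S$, let $\mu(W)$ be the value of $\mu$ at a general point.
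\end{defn}

\subsection{General limits of nodal curves}

\begin{prop}\label{prop:general}
Let $F$ be a general point of a component $W$ of $Z_\nu$, and let $f$ be any nodal curve with reduction $F$. Then $F\in\V_S$, and the stable reduction of $(C,D)$ is $C(F)$. On its stable components the maps $\phi_v$ are the normalizations of the essential components, and they are immersions over the torus.
\end{prop}

\begin{proof}
Such $f$ exist by Lemma \ref{lem:count}. We identify $T_FW$ with a space of differentials on $C_0$, and then read off the shape of $C_0$.

\emph{Step 1.} Since $F$ is general, the reduced components of the face curves can be normalized simultaneously near $F$ in $W$. Their multiplicities, their contact orders and their incidences with contact points are constant there. A vector $\dot F\in T_FW$ therefore defines on each normalized component the form
\begin{equation}\label{eq:alpha}
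\alpha=\frac{\dot x}{x}\,\frac{dy}{y}-\frac{\dot y}{y}\,\frac{dx}{x}.
\end{equation}
This is the contraction of the normal velocity with the invariant area form. We define $\alpha$ in the same way on the cylinder $x^u=\zeta$ of each contact point.

The form $\alpha$ is holomorphic over the torus. At a boundary point with orders $(n_1,n_2)$ it has at most a simple pole, whose residue is the logarithmic velocity of $x^{n_2}y^{-n_1}$. So the residue is $\pm\gcd(n_1,n_2)\,\dot\zeta/\zeta$, where $\zeta$ is the contact point, and it changes sign with $(n_1,n_2)$.

Pull $\alpha$ back by the non-constant $\phi_v$, and take $0$ on the other components. The residues at each node are opposite, so we get a linear map
\[
T_FW\to H:=H^0(C_0,\mc K_{C_0}(D)),
\]
where $\mc K$ is the dualizing sheaf. If $\dot F$ maps to zero, then by \eqref{eq:cycle} every factor of every $F_\sigma$ is fixed to first order, up to a scalar. Adjacent faces share nonzero coefficients, so $\dot F=0$. Every connected component of $C_0$ is marked, so $\dim H=n+g-1=r$. Hence the map is an isomorphism.

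\emph{Step 2.} Join all legs of $\Gamma$ at a new vertex $\infty$, obtaining $\widehat\Gamma$. Taking residues maps $H$ onto $H_1(\widehat\Gamma,\C)$, and the kernel consists of all holomorphic forms on the $C_v$. We use the following form of the maximum principle. If all edges leaving a set $\Sigma\not\ni\infty$ of vertices have slope orthogonal to $m\in\Z^2$, then $m\cdot h$ is locally constant on the graph spanned by $\Sigma$. Hence $x^m\circ\phi_v$ is constant for $v\in\Sigma$.

(a) \emph{$\widehat\Gamma$ has no bridge, and $h$ contracts no edge.} Let $\Sigma$ be the side of a bridge away from $\infty$. By balancing the bridge has slope zero, so $\phi_v$ is constant for $v\in\Sigma$. All of $H$ then vanishes on these $C_v$. So they form a tree of rational curves attached at one point, against semistability. A contracted edge has zero residue for all of $H$, so it would be a bridge. In particular no $\phi_v$ is constant.

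(b) \emph{If $\phi_v$ covers a cylinder, then $v$ is an inserted vertex.} On $C_v$ all elements of $H$ are multiples of one form, which has nonzero residues. So $C_v$ is rational, and a cycle through one edge at $v$ passes through all of them. By (a) there is a simple cycle through $v$, so $v$ is bivalent. It follows that all vertices of $\Gamma$ lie over vertices of $\tau_\nu$.

(c) \emph{Distinct edges have distinct contact points.} Two edges with the same contact point have proportional residues on $H$. They lie on the same cycles, so they cut off a set $\Sigma\not\ni\infty$. Their slopes are opposite by balancing. By the maximum principle and (b), $\Sigma$ consists of inserted vertices. Thus the two edges are pieces of one edge of the original graph. But such pieces lie on different edges of $\tau_\nu$.

(d) \emph{If $\phi_v$ covers an essential component, it is birational.} Let $d$ be its degree and $g'$ the geometric genus of its image. By (c) it is totally ramified over at least three points. The Riemann--Hurwitz formula gives $g(C_v)-g'\ge(d-1)(g'+\frac12)$. By Step 1 every holomorphic form on $C_v$ is a pull-back, so $d=1$.

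By (c), different vertices over $P_\sigma$ have different images. Now \eqref{eq:cycle} and (a)--(d) give (A1) and (A2). They give (A3) because legs have primitive slopes, and they identify the stable reduction with $C(F)$.

\emph{Step 3.} The graph $\widehat\Gamma\setminus v$ is connected, since a component without $\infty$ would be contracted to $h(v)$ by the maximum principle. So every form on $C_v$ with at most simple poles at the nodes and marked points extends to an element of $H$. These forms have no common zero. As \eqref{eq:alpha} vanishes wherever $d\phi_v=0$, the map $\phi_v$ is an immersion.
\end{proof}

\subsection{The limit cycle}

\begin{thm}\label{thm:limit}
For every concave $\nu$, the support of $Z_\nu$ is the closure of $\V_S$ in $U_S$, and $[Z_\nu]=\sum_W\mu(W)[W]$.
\end{thm}

\begin{proof}
Let $F\in\V_S$. We construct the space of its smoothings, show that it maps to $\Sev$, and count its branches. A chain with both ends on $\partial\D$ contributes a binomial factor and one free parameter to everything below. We omit such chains from the notation.

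\emph{Step 1.} Let $\phi_v$, defined on a curve $C_v$ of genus $g_v$, be the normalizations of the essential components. Let $P_v$ be the vertices of $\tau_\nu$ dual to their faces. A node $e$ of $C(F)$ from $v$ to $v'$ has orders $n_e$ on $C_v$ and $-n_e$ on $C_{v'}$. The lattice length of $n_e$ is the weight of the chain, and $P_{v'}=P_v-\ell_en_e$ with $\ell_e>0$. Rescaling $\nu$, we assume that all $P_v$ and $\ell_e$ are integral.

The versal deformation of $C(F)$ has plumbing coordinates $(\mathbf u,q)$. Here $\mathbf u$ deforms the pointed curves $C_v$, and the node $e$ is replaced by the neck $ss'=q_e$. Choose on each $C_v$ a base point and a symplectic basis of $a$- and $b$-cycles. There is a unique $\C^2$-valued section $\eta$ of $\mc K(D)$, holomorphic in $(\mathbf u,q)$, whose periods over the $a$-cycles, around the necks and around the marked points are those of the $d\log\phi_v$.

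On a neck, $\eta$ is $n_e\,ds/s$ plus the differential of a holomorphic function of $s,s'$. So between the base points of $v$ and $v'$ we have $\exp\int\eta=q_e^{n_e}\rho_e(\mathbf u,q)$, with $\rho_e$ holomorphic and $(\C^*)^2$-valued.

Put $\eps=1/t$ and $q_e=\eps^{\ell_e}z_e$. For $\eps\neq0$, a map $\phi$ to the torus with $d\log\phi=\eta$ and with values $t^{P_v}y_v$ at the base points exists if and only if
\begin{equation}\label{eq:M}
\int_b\eta=\int_bd\log\phi_v\ \text{ for all $b$-cycles},\qquad
y_{v'}=y_v\,z_e^{n_e}\rho_e\ \text{ for all nodes}.
\end{equation}
These equations are holomorphic at $\eps=0$. They define an analytic space $\mc M$ in the variables $(\mathbf u,y,z,\eps)$. If there are $V$ components and $E$ nodes, the number of variables minus the number of equations is
\[
\Big(\sum(3g_v-3)+2E+n\Big)+2V+E+1-2\sum g_v-2E=n+g=r+1 .
\]

Let $\mc M_0$ be the fibre $\eps=0$. There the first equations say that $(\mathbf u,y)$ is a deformation of the maps $\phi_v$ with the same orders. The equation of a node says that $z_e^{n_e}$ is the ratio of the leading coefficients of $\phi_{v'}$ and $\phi_v$ at the node. It is solvable exactly when the two contact points agree, and the number of solutions is the lattice length of $n_e$. So $\mu(F)$ points of $\mc M_0$ lie over the given maps. We work near these points.

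\emph{Step 2.} By \eqref{eq:alpha}, a tangent vector to $\mc M_0$ gives a section of $\mc K(D)$ on the glued curve, and these sections form a space of dimension $r$. If the section is zero, the image curves are fixed to first order. Birational maps are determined by their images, so at a general point of a reduced component of $\mc M_0$ the vector is then zero. Thus $\dim\mc M_0\le r$, and $\mc M_0$ lies in the closure of $\mc M\setminus\mc M_0$.

Define $\Phi:\mc M\to\Pro_\D$ as follows. For $\eps\ne0$ it is $t^{-\nu}$ applied to the equation of the image cycle of $\phi$. On $\mc M_0$ it is the polynomial whose face curves are the images of the deformed $\phi_v$, together with the weighted cylinders of the chains.

This map is well defined and continuous. Indeed, let a point with $\eps\neq0$ tend to $\mc M_0$. The image cycles of $t^{-P_\sigma}\phi$ converge on compact subsets of the torus to the stated face curve. The cylinders come from the necks and from the discs around marked points, where $\phi$ is a monomial in $s$ times a unit. Any limit of the rescaled equations is nonzero on some face, and there it defines that face curve. So it is nonzero at the vertices of that face, hence on the adjacent faces, and so on. This determines the limit.

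For small $\eps\neq0$, condition (A3) shows that the image cycle meets the toric boundary in $n$ distinct points. It is therefore reduced, transverse and of genus $g$, so it lies in $\Sev$. Hence $F\in Z_\nu$. With Proposition \ref{prop:general}, this proves the statement about the support.

\emph{Step 3.} Let $F$ be general in a component $W$. The $\phi_v$ are immersions, so a first-order deformation with $\alpha=0$ is trivial. Thus the Zariski tangent space of $\mc M_0$ has dimension at most $r$, and $\mc M$ is smooth over the $\eps$-disc at each of the $\mu(F)$ points. By Riemann's extension theorem $\Phi$ is holomorphic there. It maps each germ of $\mc M_0$ isomorphically onto the germ of $W$, the inverse being given by simultaneous normalization. So $(\Phi,\eps)$ embeds each germ of $\mc M$ as a branch of the total space of $t^{-\nu}\Sev$, with reduced central fibre $W$.

Conversely, each branch of the total space at $F$ contains an arc which defines a nodal curve $f$ over $\K$. By Proposition \ref{prop:general} its stable reduction is $(C(F),\phi_v)$. The identification is unique because the $\phi_v$ are birational. So $f$ defines a unique arc in the versal deformation. Along it $d\log\phi=\eta$, because the periods of $d\log\phi$ lie in $2\pi i\Z^2$ and are therefore constant. Hence \eqref{eq:M} holds, and the arc lifts to exactly one of the $\mu(F)$ germs. There are thus exactly $\mu(F)$ branches.
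\end{proof}

\section{Tropical Severi Varieties}

\subsection{Initial schemes of arbitrary rank}
Restricting Theorem \ref{thm:limit} to $\T_\D$ gives the cycle of $\ini_\nu\Sev$ for concave $\nu$. The next theorem takes in all other vectors. As usual, a component whose image has smaller dimension has push-forward zero.

\begin{thm}\label{thm:push}
For every concave $\nu$ we have
\[
\sum_{cc(\w)=\nu}(\pi_\w)_*[\ini_\w\Sev]=\sum_W\mu(W)[W].
\]
\end{thm}

\begin{proof}
Suppose that $\Val f=\w$ and $cc(\w)=\nu$. The reduction of $f$ is the image under $\pi_\w$ of its vector of leading coefficients. So $\pi_\w$ maps $\ini_\w\Sev$ into $Z_\nu$.

Fix $W$ and a general $F\in W$. Normalize the coefficient at one vertex, and choose $r$ other coefficients $p$ which are local coordinates on $W$ at $F$. They are nonzero at $F$. There are only finitely many pairs $(\ini_\w\Sev,\pi_\w)$. Hence every $\bar f\in\ini_\w\Sev$ over $F$ is a smooth point of the reduced scheme, at which $\pi_\w$ is a local isomorphism onto $W$.

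Take a very general $\xi$ reducing to $p(F)$. By Lemma \ref{lem:count} and Theorem \ref{thm:limit}, exactly $\mu(W)$ curves $f$ have reduction $F$ and $p(t^{-\nu}f)=\xi$, and they lie in $\T_\D$. Sort them by their valuation $\w$ and their leading coefficients $\bar f$. By Lemma \ref{lem:count} for $t^{-\w}\Sev$, the number belonging to $(\w,\bar f)$ is the multiplicity of $\ini_\w\Sev$ at $\bar f$. The sum of these numbers is the coefficient of $W$ on the left.
\end{proof}

\subsection{The tropical curves of a Severi variety}

\begin{thm}\label{thm:support}
A concave $\nu$ lies in $cc(\Tr(\Sev))$ if and only if $\D_\nu$ is refined by a regular simple nodal subdivision of rank $r$.
\end{thm}

\begin{proof}
The map $cc$ is piecewise linear, so $cc(\Tr(\Sev))$ is closed. By Theorems \ref{thm:known} and \ref{thm:push} it contains every concave $\nu'$ whose subdivision is simple and nodal of rank $r$. If $\D_{\nu'}$ refines $\D_\nu$, it contains $\nu+\eps\nu'$ for $\eps>0$, and hence $\nu$.

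Conversely, suppose that $Z_\nu$ has a component $W$. By Theorem \ref{thm:push}, some $\ini_\w\Sev$ with $cc(\w)=\nu$ has a component dominating $W$. At a general $F\in W$ the forms \eqref{eq:alpha} determine the tangent vector. So there are $r$ points $p_i$, smooth on reduced face curves $\{F_{\sigma_i}=0\}$, at which the normal velocities are independent. It follows that the incidence variety
\[
\{(\bar f,p_1,\dots,p_r):\ \bar f\in\ini_\w\Sev,\ (\pi_\w\bar f)_{\sigma_i}(p_i)=0\}
\]
dominates $(\C^*)^{2r}$. It therefore has a $\K$-point with any prescribed valuations $\Val p_i=Q_i\in\Q^2$. Put $\lambda=\Val\bar f$.

For small $\eps>0$ we have $\w+\eps\lambda\in\Tr(\Sev)$. Its subdivision refines $\D_\nu$, and its tropical curve passes through the points $P_{\sigma_i}+\eps Q_i$. The $r$-tuples of points which lie on a tropical curve of rank less than $r$ are contained in finitely many hyperplanes. Choose $(Q_i)$ parallel to none of them. Then $\w+\eps\lambda$ has rank at least $r$, and Theorem \ref{thm:known} applies.
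\end{proof}

\subsection{The weights at maximal rank}
Let $S$ be regular, simple and nodal of rank $r$. By Theorem \ref{thm:known}, the hidden points of any $\w\in\Tr(\Sev)$ with $\D_\w=S$ are the special points. Let $L_S$ be the lattice of integral functions on the non-special points which are affine on each face, modulo constants. The corresponding $r$-dimensional torus preserves $\V$, so the components of $\V$ are its translates.

For regular $\w$, let $L_\w$ be the lattice of integral vectors tangent to $\Tr(\Sev)$ at $\w$. Let $i(\w)$ be the index of the image of the restriction map $L_\w\to L_S$, or $0$ if this index is infinite.

\begin{thm}\label{thm:weights}
For every concave $\nu$ with $\D_\nu=S$,
\[
\sum_{\w\ \mathrm{regular},\ cc(\w)=\nu}\bsm(\w)\,i(\w)\ \le\ l(\V)\cdot\widetilde{\prod}\,\mathrm{length}(\mathrm{Edges}(S)).
\]
For $\nu$ outside finitely many hyperplanes of the cone of $S$, all points of $\Tr(\Sev)$ over $\nu$ are regular, and equality holds.
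\end{thm}

\begin{proof}
For $F\in\V$ the chains are the classes of edges under the identification of opposite sides of parallelograms. So $\mu(F)$ is the product in the statement. For regular $\w$, the map $\pi_\w$ sends each component of $\ini_\w\Sev$ to a component of $\V$ with degree $i(\w)$. Now add up the coefficients in Theorem \ref{thm:push}. The non-regular points form a fan of dimension less than $r$, so their concave hulls miss a generic $\nu$.
\end{proof}

\begin{eg}\label{eg:12}
Let $\D$ have vertices $(0,4)$, $(-3,3)$, $(-5,0)$, $(10,1)$, and let $\delta=30$, so that $g=0$ and $r=3$. The sides are primitive and no two are parallel, so all curves with polygon $\D$ are irreducible. Up to the action of $(\C^*)^2$, the rational ones are
\[
x=\frac{\theta^3(1-\theta)}{1-\lambda\theta},\qquad
y=\frac{(1-\lambda\theta)^{15}}{\theta^2(1-\theta)^3}.
\]
Thus $\Sev$ is irreducible. It meets $\T_\D$, by Theorem \ref{thm:known} for the subdivision by a diagonal.

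Put $\lambda=1-\eps$ with $\eps=1/t$. Let $f=\prod_{i=1}^4(y-y_i(x))$ be the equation of the curve, and let $\w=\Val f$. The points $\theta=1$ and $\theta=1/\lambda$ collide. So the tropical curve has two trivalent vertices joined by an edge of weight $12$, and two of its legs cross. The subdivision consists of two triangles on the segment from $(-2,1)$ to $(10,1)$, and of the parallelogram with vertices $(-2,1),(0,4),(-3,3),(-5,0)$. It has rank $3$. The variety $\V$ is connected, because the contact point on the segment is a primitive character of the torus moving either triangle curve. So \eqref{eq:yang} predicts the weight $12$.

The vector $\w$ vanishes on the upper triangle and equals $-12$ at $(-3,3)$ and $(-5,0)$. Modulo affine functions it restricts to $12$ times a generator of $L_S$. It is regular, because $\Tr(\Sev)$ is one-dimensional modulo affine functions.

We compute the coefficient of $f$ at the special point $(-2,2)$. Near $x=0$, three roots $y_1,y_2,y_3$ come from $\theta=0$ and have order $x^{-2/3}$. Their sum is $T_0+T_1x+\cdots$, where $T_j=\mathrm{Res}_{\theta=0}\,yx^{-j}\,dx/x$. Modulo $\eps^2$, the number $T_j$ is the coefficient of $\theta^{2+3j}$ in
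\[
3(1-\theta)^{12}+\eps\theta\big((45+3j)(1-\theta)^{11}-(1-\theta)^{10}\big).
\]
So $T_0\equiv198-485\eps$ and $T_1\equiv-2376+15630\eps$. For the fourth root put $\theta=1-\eps v$. Then $x=v+\cdots$ and $x^3y=\eps^{12}(1-\eps v)^7(1+\lambda v)^{12}$, so
\[
y_4=\eps^{12}x^{-3}\big(1+(12-19\eps)x+\cdots\big).
\]
The coefficient of $x^{-2}y^2$ in $f$ is therefore
\[
\eps^{12}\big(T_1+(12-19\eps)T_0\big)=6048\,\eps^{13}+\cdots .
\]
The term in $\eps^{12}$ cancels because $12\binom{12}2=\binom{12}5$. Thus $\w(-2,2)=-13$, so $\w$ is primitive modulo affine functions and $i(\w)=12$. Theorem \ref{thm:weights} gives $\bsm(\w)=1$.
\end{eg}

\subsection{A family of non-primitive parallelograms}\label{sec:family}
We now construct subdivisions for which the leading terms of all hidden coefficients can be computed.

Put $z=xy$ and $w=x/y$, and write exponents with respect to $z,w$. The lattice becomes $\Z^2\cup(\Z+\frac12)^2$. Call the points of $\Z^2$ \emph{even} and the others \emph{odd}. A unit square with even vertices is a parallelogram whose only special point is its centre.

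Fix $p\ge4$ and $q\ge1$, put $\kappa=1/(1000p)$, and fix $\gamma_{ij}\in\kappa\Z$ with $|\gamma_{ij}|\le1/1000$ for $1\le i\le p$, $1\le j\le q$. Let $h$ be a polynomial with polygon $[0,p]\times[0,q]$ and coefficients $h_m$, where $h_0=1$. Let
\[
A=\prod_{i=1}^{p-1}(1+z/\zeta_i)\prod_{i=2}^{p-2}(1+z/\zeta_i'),\qquad B=\prod_{j=1}^{q-1}(1+w/\eta_j).
\]
We prescribe $\Val\zeta_i=i$, $\Val\zeta'_i=i-\kappa$, $\Val\eta_j=j$, and
\[
\Val h_m=\begin{cases}-\frac12|m|^2&\text{for $m$ even},\\[2pt] -\frac12|m|^2-\frac18+\gamma_{ij}&\text{for }m=(i-\frac12,j-\frac12).\end{cases}
\]

The subdivision of $h$ cuts each unit square into four unimodular triangles. In the coordinates $(\Val z,\Val w)$ its tropical curve bounds diamonds of radius about $\frac14$ around the odd points, and octagons around the interior even points. The tropical curve of $AB$ consists of distinct vertical and horizontal lines which miss the diamonds. So the polygon $\D'$ of $ABh$ is a rectangle divided into unit squares. Each square is either cut into four triangles or is a parallelogram dual to a crossing.

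Let $\D$ be a translate of the triangle of plane curves of degree $d=O(p+q)$ which contains $\D'$ in its interior. Order the lattice points of $\D\setminus\D'$ so that adjoining them in turn adds one lattice point at a time to the convex hull. Such an order is found by deleting vertices from $\D$. Give each point $a$ in turn a coefficient $c_a$ whose valuation is an integer, lying at least $1$ below the affine function of every face obtained so far. The old faces persist, and the new faces are unimodular triangles with apex $a$. Put
\[
f_0=ABh+\sum_{a\notin\D'}c_ax^a .
\]

The \emph{parameters} $h_m,\zeta_i,\zeta_i',\eta_j,c_a$ are coordinates on a torus $\T_0$. Their valuations determine $\nu=cc(\Val f_0)$ and $S=\D_\nu$. Let $\delta$ be twice the number of parallelograms. Then $S$ is simple and nodal of rank $r$, and all its edges are primitive.

Next we compute the coefficients of $f_0$. The roots of $A$ have distinct valuations, and so do those of $B$. Hence each coefficient of $AB$ is a monomial in the parameters times $1+O(t^{-\kappa})$. The same holds for the coefficient of $f_0$ at each vertex of $S$.

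The vertex monomials map $\T_0$ isomorphically onto $\V$. Indeed, $\V$ is defined by one binomial equation for each parallelogram. One recovers $\zeta_i,\zeta_i',\eta_j$ as the common ratios of adjacent coefficients across the strips of parallelograms, and then the $h_m$. In particular $l(\V)=1$, and the right side of \eqref{eq:yang} is $1$. Let $\mc B$ be the set of vertices, other than the origin, which are not upper right corners of parallelograms. The coefficients at $\mc B$ are coordinates on $\V$.

For the centres, put
\[
u_{ij}=h_{(i-\frac12,j-\frac12)}\,\zeta_1\cdots\zeta_{i-1}\,\eta_1\cdots\eta_{j-1},\qquad X_i=\zeta_i/\zeta_i' .
\]
Then $\Val u_{ij}=\gamma_{ij}-\frac38$ and $\Val X_i=\kappa$. Let $\xi=1$ for the line of $\zeta_i$, and $\xi=1/X_i$ for the line of $\zeta'_i$. Every crossing $P$ lies within $\kappa$ of a point $(i,j-\frac12)$, $(i-\frac12,j)$ or $(i,j)$. We attach to it, respectively, the polynomial
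\begin{equation}\label{eq:forms}
\mathsf R^\xi_{ij}=u_{ij}+\xi u_{i+1,j},\qquad
\mathsf C_{ij}=u_{ij}+u_{i,j+1},\qquad
\mathsf Q^\xi_{ij}=\mathsf R^\xi_{ij}+\mathsf R^\xi_{i,j+1}.
\end{equation}
Its \emph{leading form} is the sum of its terms of highest valuation.

Let $a$ be the centre of the square dual to $P$. The coefficient of $f_0$ at $a$ is a sum over odd $m$ of $h_m$ times a coefficient of $AB$. At $P$, the term of $h$ with exponent $m$ has valuation $\mathrm{const}-\frac12|m-P|^2$, up to $1/1000$. For the two or four odd points $m$ nearest to $P$, the matching term of $AB$ has maximal valuation at $P$. These contributions give a monomial times \eqref{eq:forms}, up to factors $1+O(t^{-\kappa})$ in each term. All other $m$ contribute terms of valuation smaller by at least $\frac13$. So the coefficient is
\begin{equation}\label{eq:centre}
L_a+O(t^{\w_0(a)-\kappa}),
\end{equation}
where $L_a$ is a monomial times the leading form of \eqref{eq:forms}, and $\w_0(a)$ is the common valuation of its terms. Comparison with the nearest even points gives $\nu(a)-\frac12<\w_0(a)<\nu(a)$. At the vertices we put $\w_0=\nu$.

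\begin{prop}\label{prop:graph}
The curves $f\in\Sev(\K)$ with $cc(\Val f)=\nu$ correspond bijectively to the points of $\T_0(\K)$ with the prescribed valuations. With constant term $1$, the coefficients of $f$ are the vertex monomials times $1+O(t^{-\kappa})$ at the vertices, and have the form \eqref{eq:centre} at the centres. As schemes,
\[
\ini_{\w_0}\Sev=G:=\{c_a=L_a\text{ for all centres }a\}\subset\V\times(\C^*)^{\delta/2}\subset\T_\D .
\]
\end{prop}

\begin{proof}
By Hensel's lemma, the parameters correspond bijectively to the coefficients of $f_0$ at $\mc B$, with valuations $\nu$. By Theorem \ref{thm:limit}, $Z_\nu$ has multiplicity one along $\V$. By Lemma \ref{lem:count}, exactly one $f$ as in the statement has these coefficients. We find it by correcting $f_0$.

For a parallelogram $\sigma$, the two corresponding binomial factors of $AB$ meet in two points $p_\sigma^+$ and $p_\sigma^-=-p_\sigma^+$. Consider the equations $f=df=0$ at two unknown points for each $\sigma$, rescaled at $P_\sigma$. The other unknowns are the rescaled coefficients at the centre $a$ and the upper right corner $b$ of each $\sigma$. The polynomial $ABh$ is singular at $p_\sigma^\pm$, so $f_0$ and these points solve the system up to $O(t^{-1})$.

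Order the parallelograms from lower left to upper right. The reduction of the Jacobian matrix is then block triangular. Up to sign, the determinant of the block of $\sigma$ is the product of the Hessians at two nodes and of the determinant of the values of $x^a,x^b$ at $p_\sigma^\pm$. The last factor is nonzero because $a$ is odd and $b$ is even. So Hensel's lemma gives a solution $f$ whose coefficient at any lattice point $m$ differs from that of $f_0$ by $O(t^{\nu(m)-1})$.

A singular point of $f$ in the torus reduces to a singular point of an initial form of $f$. The only such points are the two nodes of each parallelogram, and each lifts to just one critical point of $f$. On each side of $\D$ the roots of $f$ have distinct valuations. Hence $f$ is a nodal curve with $\delta$ nodes. This proves the first two statements.

It follows that $\ini_{\w_0}\Sev$ has support $G$. Its multiplicity is one, by Lemma \ref{lem:count} with the coordinates $\mc B$. Since $G$ is smooth, the scheme is reduced by Hironaka's lemma \cite[III.9.12]{Ha}: a generically reduced Cartier divisor with normal support on a variety is reduced.
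\end{proof}

Here $C(F)$ is connected for $F\in\V$, so only irreducible plane curves take part in the construction.

\subsection{Universality}
A \emph{program} is a list of squarefree monomials $M_1,\dots,M_J$ of the same degree $e$ in the variables $X_2,\dots,X_{p-2}$. Each is labelled a \emph{test} or a \emph{sum}, and the first is a test. Its scheme $Y^+$ is defined, in the torus with coordinates $X_i$ and $s_1,\dots,s_J$, by $s_1=M_1$ and, for $k>1$, by
\[
s_k=s_{k-1}+M_k\quad\text{(sum)},\qquad s_k=s_{k-1},\ \ s_k=M_k\quad\text{(test)}.
\]
Below, monomial maps may include signs.

\begin{prop}\label{prop:program}
Suppose that $Y^+$ is empty, or that its codimension equals the number of these equations. Then one can choose $q$, the $\gamma_{ij}$, and a vector $\lambda$ with entries $0,-1$ supported on the centres, so that $\ini_\lambda G$ is the image of $Y^+\times(\C^*)^N$ under a monomial embedding of tori into $\V\times(\C^*)^{\delta/2}$.
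\end{prop}

\begin{proof}
Take $q=2J-1$. Row $2k-1$ of the array $(u_{ij})$ will multiply by $M_k$, and the last column will carry the $s_k$. Put $\gamma_{1j}=0$ and $\gamma_{pj}=e\kappa$. For $1<i<p$ put
\[
\gamma_{i,2k-1}=\kappa\cdot\#\{l<i:\ X_l\text{ divides }M_k\},\qquad
\gamma_{i,2k}=(-3+(-1)^i)\kappa .
\]

The leading forms of \eqref{eq:forms} are monomials, with the following exceptions. We write $j^*$ for the odd one of $j,j+1$.
\begin{enumerate}
\item For $j=2k-1$ and each $i$, exactly one $\mathsf R^\xi_{ij}$ is its own leading form. It has $\xi=1/X_i$ if $X_i$ divides $M_k$, and $\xi=1$ otherwise. Call it $\mathsf R_{ij}$.
\item Each $\mathsf C_{1j}$ and each $\mathsf C_{pj}$ is its own leading form.
\item For $1<i<p-1$, $\mathsf Q^\xi_{ij}$ has the same leading form as $\mathsf R^\xi_{ij^*}$.
\item The leading forms of $\mathsf Q^1_{1j}$ and $\mathsf Q^1_{p-1,j}$ are $\mathsf C_{1j}+u_{2j^*}$ and $\mathsf C_{pj}+u_{p-1,j^*}$.
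\end{enumerate}
Let $\mc E$ be the following list of leading forms:
\begin{itemize}
\item all $\mathsf C_{1j}$, and for odd $j$ the forms $\mathsf C_{pj}$ and $\mathsf R_{ij}$ with $i<p-1$;
\item for a test in row $j$, the form $\mathsf R_{p-1,j}$ and, if $j>1$, the form $\mathsf C_{p,j-1}$;
\item for a sum in row $j$, the trinomial $u_{p,j-1}+u_{pj}+u_{p-1,j}$.
\end{itemize}
Every leading form not in $\mc E$ is congruent to a monomial, up to sign, modulo $\mc E$. This is clear in (4). The only other cases come from a sum in row $j$, where $\mathsf R_{p-1,j}\equiv-u_{p,j-1}$ and $\mathsf C_{p,j-1}\equiv-u_{p-1,j}$.

The first group in $\mc E$ eliminates variables by monomial substitutions. It gives $u_{p-1,2k-1}=(-1)^pM_ku_{11}$ and $u_{p,2k}=-u_{p,2k-1}$. With $s_k=(-1)^{p+1}u_{p,2k-1}/u_{11}$, the other two groups become the equations of $Y^+$. So the scheme $\{\mc E=0\}\subset\T_0$ is $Y^+$ times a torus. It is empty or has codimension $|\mc E|$.

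Let $\lambda(a)=-1$ if the leading form at the centre $a$ is in $\mc E$, and let $\lambda=0$ elsewhere. Choose one such centre for each member of $\mc E$. With $\eps=1/t$, the family $t^{-\lambda}G$ is defined by one equation for each centre:
\begin{itemize}
\item $L_a=\eps c_a$ at the chosen centres;
\item $c_{a'}=(L_{a'}/L_a)\,c_a$ at a centre $a'$ with the same leading form as a chosen $a$, where $L_{a'}/L_a$ is a monomial;
\item $c_a=L_a$ where $\lambda(a)=0$.
\end{itemize}
At $\eps=0$ these equations define $\{\mc E=0\}\times(\C^*)^{|\mc E|}$, embedded by monomials. This fibre is empty or has the expected codimension. So the family is a complete intersection along it, flat over $\eps=0$, and the fibre is $\ini_\lambda G$.
\end{proof}

\begin{thm}\label{thm:univ}
Let $Y\subset(\C^*)^k$ be a subscheme of codimension $m$ defined by $m$ Laurent polynomials over $\Q$. For suitable data in \S\ref{sec:family} there is an integral $\w$ with $\D_\w=S$ such that $\ini_\w\Sev$ is the image of $Y\times(\C^*)^N$ under a monomial embedding. If $Y$ is finite, then $\w$ is regular and $\bsm(\w)$ is the length of $Y$.
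\end{thm}

\begin{proof}
\emph{Step 1.} We may assume $k\ge1$. Clear denominators and homogenize the equations to integral forms of one degree $e\ge1$ in $y_0,\dots,y_k$. Replace each $y_i$ by variables $y_{il},y'_{il}$ for $1\le l\le e$, subject to
\[
y_{il}+y'_{il}=0\quad(l\le e),\qquad y'_{il}+y_{i,l+1}=0\quad(l<e).
\]
Thus $y_{il}=y_i$ and $y'_{il}=-y_i$. Any monomial of degree $e$, with either sign, becomes a squarefree monomial with coefficient $1$. Multiply the linear equations for $y_i$ by $y_{i'2}\cdots y_{i'e}$ for some $i'\ne i$. We have now presented $Y\times\C^*$ as a complete intersection $\{P_1=P_2=\dots=0\}$. Each $P_j$ is a sum, with repetitions, of squarefree monomials of degree $e$.

\emph{Step 2.} Let $T$ be the product of $e$ new variables. Take the program which tests $T$, sums the monomials of $P_1$, tests $T$, sums the monomials of $P_2$, and so on, ending with a test of $T$. Its scheme $Y^+$ is given by $P_j=0$ and $s_l=T+\Pi_l$, where each $\Pi_l$ is zero or a partial sum of some $P_j$. So Proposition \ref{prop:program} applies.

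\emph{Step 3.} The scheme $Y^+$ is only the open part of $Y\times(\C^*)^{e+1}$ where all $T+\Pi_l$ are nonzero. Give weight $1$ to one variable of $T$ and to all $s_l$, and weight $0$ to the other variables. The resulting family $P_j=0$, $s_l=T+\eps\Pi_l$ is flat, and its central fibre is all of $Y\times(\C^*)^{e+1}$.

Let $\lambda'$ be the image of this weight under the monomial embedding of Proposition \ref{prop:program}. Put $\w=\w_0+\eps_1\lambda+\eps_2\lambda'$ with $0<\eps_2\ll\eps_1\ll1$. Then $\ini_\w\Sev=\ini_{\lambda'}\ini_\lambda G$ has the required form. Both $\lambda$ and $\lambda'$ are cocharacters of $\V\times(\C^*)^{\delta/2}$, so they are affine on the vertices of each parallelogram. Hence $\D_\w=S$. Finally, multiply $\w$ by a common denominator.
\end{proof}

For instance, $Y=\{y^b=1\}$ shows that every positive integer $b$ is the weight of a regular point of maximal rank at which \eqref{eq:yang} predicts $1$.

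\subsection{The complexity of tropical Severi varieties}

\begin{thm}\label{thm:hard}
Given $d$, $\delta$ and an integral vector $\w$ written in binary, it is NP-hard to decide whether $\w$ lies in the tropical Severi variety of $\delta$-nodal plane curves of degree $d$. It is \#P-hard to compute the weight of $\w$, taken to be $0$ outside this variety. Both statements hold for vectors of maximal rank which are promised to be regular if they lie in the variety.
\end{thm}

\begin{proof}
Take a formula in $3$-conjunctive normal form. Define $Y$ by an equation $x_i^2=1$ for each variable and an equation $v=3\pm x_i\pm x_j\pm x_l$, with a new coordinate $v$, for each clause. The signs are those of the literals. Since $v\ne0$ in the torus, $Y$ is the reduced set of satisfying assignments.

Apply Step 1 of the previous proof with $e=2$, taking $y_{i'}$ to be $y_0$ or a Boolean variable. Each $P_j$ has at most $7$ monomials. On the solution set each monomial is $y_0^2$ times a real number of absolute value at most $6$. In Step 2 use $T=y_{01}y_{02}=y_0^2$ in place of new variables. Begin each $P_j$ with $50$ copies of $T$, and end it with $50$ copies of $-T=y'_{01}y_{02}$. Then no $s_l$ vanishes on the solution set, so $Y^+\cong Y\times\C^*$. By Proposition \ref{prop:program}, $\ini_\lambda G$ is a reduced union of $|Y|$ translates of a subtorus.

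Let $0<\eps<\kappa$ be rational. The error term in \eqref{eq:centre} has valuation less than $\w_0(a)-\eps$. So by Proposition \ref{prop:graph}, the points of $\Sev(\K)$ with valuation $\w_0+\eps\lambda$ have the same leading coefficients as the points of $G(\K)$ with valuation $\eps\lambda$. Hence $\ini_{\w_0+\eps\lambda}\Sev$ and $\ini_\lambda G$ have the same support.

If $Y$ is empty, this open segment misses $\Tr(\Sev)$. Otherwise it consists of regular points. The weight is then constant along it, and it equals $|Y|$ for small $\eps$. In both cases $\w_0+\frac\kappa2\lambda$ has subdivision $S$, and its weight is the number of satisfying assignments.

The numbers $p,q,d$ are polynomial in the size of the formula. Each point adjoined to $\D'$ increases the bit length of the valuations by $O(\log d)$. So an integral multiple of $\w_0+\frac\kappa2\lambda$ can be computed in polynomial time. The theorem follows, since $3$-satisfiability is NP-complete and counting its solutions is \#P-complete.
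\end{proof}

\end{document}
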